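\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ka}{\kappa}
\newcommand{\Si}{\Sigma}
\newcommand{\s}{\mathbf s}
\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\wHF}{\widehat{HF}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title{Tight contact surgeries via a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lisca and Stipsicz: if a knot in $S^3$ has
genus $g$ and maximal self--linking number $2g-1$, then each surgery along it with
coefficient at least $2g$ carries a tight contact structure. We arrange for the
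contact surgery coefficient to be a power of two. The terms which could force the
contact invariant to vanish then cancel modulo two, by a symmetry of the surgery
cobordism.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

It is a basic problem in contact topology to decide which surgeries along a knot
$K\subset S^3$ carry positive, tight contact structures. Legendrian surgery takes
care of all sufficiently negative coefficients. For large positive coefficients the
main tool is the contact Ozsv\'ath--Szab\'o invariant, whose nonvanishing implies
tightness. Lisca and Stipsicz used it in~\cite{LS1} to treat knots with maximal
Thurston--Bennequin number $2g_s(K)-1>0$, where $g_s$ is the slice genus. Later
they proved the following result, in which $g(K)$ is the Seifert genus and
self--linking numbers refer to the standard contact structure $\xi_{st}$.

\begin{thm}[{\cite[Theorem~1.1]{LS2}}]\label{t:main}
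If the maximal self--linking number of a knot $K\subset S^3$ is $2g(K)-1$, then
$S^3_r(K)$ carries a tight contact structure for every rational number
$r\geq 2g(K)$.
\end{thm}

The hypothesis holds, for instance, for fibered, strongly quasipositive knots. It
does not imply the hypothesis of~\cite{LS1}, as the $(2,3)$--cable of the
right--handed trefoil shows~\cite{EH2}.

The proof in~\cite{LS2} places $K$ in the binding of an open book~\cite{BEVM} and
identifies the surgery cobordism with a capping--off cobordism. It then applies
Baldwin's naturality theorem~\cite{Ba}, determines the relevant $\Spinc$ structure
by a computation of $d_3$--invariants, and shows that the associated map is
injective. Two other proofs are known to us. Golla~\cite{Go} uses gluing maps in
sutured Floer homology and Legendrian cables. Mark and Tosun~\cite{MT} generalize
Baldwin's theorem and combine it with the mapping cone formula. Both papers go
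further than we do, and decide exactly when the contact invariant of the surgery
vanishes. For bindings of open books see also Conway~\cite{Co}.

The purpose of this paper is to prove Theorem~\ref{t:main} with none of these
constructions. We use the same contact structures as~\cite{LS2}, namely the results
$\xi^-_n(\ka)$ of contact $n$--surgery along a Legendrian knot $\ka$ (see
Section~\ref{s:prelim}). Negative stabilization lowers $\tb(\ka)$ without changing
the self--linking number $\tb(\ka)-\rot(\ka)$, so a given smooth surgery can be
realized with any sufficiently large $n$. It is therefore enough to prove the
following special case of the known nonvanishing results.

\begin{thm}\label{t:two}
Let $\ka\subset(S^3,\xi_{st})$ be an oriented Legendrian knot which bounds a smooth,
oriented surface of genus $g\geq 1$ in the $4$--ball, and suppose that
$\tb(\ka)-\rot(\ka)=2g-1$. If $n\geq 2$ is a power of two and $\tb(\ka)+n\geq 2g$,
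then $c(\xi^-_n(\ka))\neq 0$.
\end{thm}

The structure $\xi^-_n(\ka)$ is a single contact $(+1)$--surgery on a Stein fillable
manifold $(M,\eta)$. As in~\cite{LS1}, the surgery exact triangle reduces the problem
to showing that $c(\eta)$ is not in the image of a certain map. We exhibit a linear
functional which is nonzero on $c(\eta)$, thanks to a result of
Plamenevskaya~\cite{Pl} and Ghiggini~\cite{Gh}, and which vanishes on that image.
The vanishing is the new step. The sum to be computed runs over $\Spinc$ structures
on a cobordism containing a chain of $(-2)$--spheres. Dehn twists along these spheres
make $\Z/n\Z$ act on the terms. The nontrivial orbits have even size, and the fixed
terms are zero by adjunction. The use of reflections in $(-2)$--spheres as symmetries
of $4$--manifold invariants is classical (see e.g.~\cite{FM}), and a cancellation of
$\Spinc$ structures in conjugate pairs appears in~\cite[Section~5]{LS2}.

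Section~\ref{s:prelim} states the standard facts on which the proof rests. In
Section~\ref{s:sym} we construct the symmetry and carry out the cancellation.
Theorems~\ref{t:main} and~\ref{t:two} are deduced in Section~\ref{s:proofs}.

\section{Contact surgeries and cobordism maps}\label{s:prelim}

\subsection{Contact surgery}\label{ss:surgery}
Let $\ka\subset(S^3,\xi_{st})$ be an oriented Legendrian knot of type $K$, let
$t=\tb(\ka)$, and let $n\geq 2$. Set $\ka_0=\ka$. Let $\ka_1$ be the negative
stabilization of a Legendrian push--off of $\ka_0$, and for $2\leq i\leq n-1$ let
$\ka_i$ be a Legendrian push--off of $\ka_{i-1}$. All these knots have type $K$ and
lie in an arbitrarily small neighborhood of $\ka$. For distinct $i,j\geq 1$ we have
\begin{equation}\label{e:classical}
\begin{aligned}
\tb(\ka_i)&=t-1, & \rot(\ka_i)&=\rot(\ka)-1,\\
\mathrm{lk}(\ka_0,\ka_i)&=t, & \mathrm{lk}(\ka_i,\ka_j)&=t-1.
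\end{aligned}
\end{equation}
We write $\xi^-_n(\ka)$ for the result of contact $(+1)$--surgery along $\ka_0$ and
Legendrian surgery along $\ka_1,\dots,\ka_{n-1}$. This is the usual presentation of a
contact $n$--surgery along $\ka$~\cite{DG,DGS}, and the underlying manifold is
$S^3_{t+n}(K)$. Indeed, sliding $\ka_1,\dots,\ka_{n-1}$ over the $(t+1)$--framed knot
$\ka_0$ turns them into unlinked $(-1)$--framed meridians, which can be blown down.

We also recall that, for a rational number $\rho<0$, a contact $\rho$--surgery can be
realized as Legendrian surgery along a link~\cite[Proposition~3]{DG}.

\subsection{Heegaard Floer homology}
All Floer groups have coefficients in $\F=\Z/2\Z$. The natural map
$\wHF(Y)\to HF^+(Y)$ commutes with cobordism maps, and its image is annihilated by
$U$. For $Y=S^3$ it is injective, and $\wHF(S^3)=\F$.

If $X$ is a cobordism from $Y_1$ to $Y_2$, then $-X$ is $X$ with the opposite
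orientation, a cobordism from $-Y_1$ to $-Y_2$. By $\ov X$ we mean the oriented
manifold $X$ turned upside down, a cobordism from $-Y_2$ to $-Y_1$. The map on $\wHF$
induced by $\s\in\Spinc(X)$ is denoted by $F_{X,\s}$. It is zero for all but finitely
many $\s$, and we put $F_X=\sum_\s F_{X,\s}$. We need the following facts.

\begin{enumerate}
\item[(F1)] \emph{Invariance and composition}~\cite[Section~3]{OS4} (see
also~\cite{JTZ,Ze}). If a diffeomorphism $\phi$ of $X$ is the identity near
$\partial X$ and near the arc joining the base points, then
$F_{X,\phi^*\s}=F_{X,\s}$. If $X$ is the composite of $X_1$ and $X_2$, then
$F_{X_2,\s_2}\circ F_{X_1,\s_1}$ is the sum of the maps $F_{X,\s}$ with
$\s|_{X_1}=\s_1$ and $\s|_{X_2}=\s_2$.

\item[(F2)] \emph{The surgery triangle} (\cite[Theorem~9.16]{OS2}, in the form
of~\cite[Section~2]{LS1}). Let $P$ and $Q$ be the cobordisms obtained by attaching a
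$2$--handle along a knot in $M$ with framings $f$ and $f+1$ respectively, and let $N$
and $Y$ be the resulting $3$--manifolds. Then the sequence
\[
\wHF(-N)\xrightarrow{\ F_{\ov P}\ }\wHF(-M)\xrightarrow{\ F_{-Q}\ }\wHF(-Y)
\]
is exact.

\item[(F3)] \emph{The contact invariant} (\cite{OSc}, \cite[Theorem~2.2 and
Corollary~2.3]{LS1}). The class $c(\xi)\in\wHF(-Y)$ of a contact manifold $(Y,\xi)$
is zero if $\xi$ is overtwisted, and $c(\xi_{st})\neq 0$. If $\xi$ is obtained from
$\eta$ by contact $(+1)$--surgery, with cobordism $Q$, then
$F_{-Q}(c(\eta))=c(\xi)$. Legendrian surgery preserves the nonvanishing of $c$.

\item[(F4)] \emph{Stein cobordisms} (\cite[Lemma~2.11]{Gh}, following~\cite{Pl}). Let
$(M,\eta)$ be the result of Legendrian surgery along a link in $(S^3,\xi_{st})$, and
let $\kk$ be the canonical $\Spinc$ structure of the corresponding cobordism $W$. Then
\[
F_{\ov W,\kk}(c(\eta))=c(\xi_{st}),\qquad
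F_{\ov W,\s}(c(\eta))=0\quad\text{for }\s\neq\kk .
\]
(The cited statement concerns $HF^+$. It implies this one because $\wHF(S^3)$ injects
into $HF^+(S^3)$.) The value of $c_1(\kk)$ on the homology class of a $2$--handle is
the rotation number of its attaching circle~\cite[Proposition~2.3]{Gom}.

\item[(F5)] \emph{The adjunction relation}~\cite[Theorem~3.1]{OSs}. Let $\Si$ be a
closed, connected, oriented surface of genus $h$, smoothly embedded in a cobordism
$X$, with $\langle c_1(\s),[\Si]\rangle-\Si\cdot\Si=-2h$. Then
\[
F^+_{X,\s}(\,\cdot\,)=F^+_{X,\s'}(\zeta\otimes\,\cdot\,)
\]
for some $\s'\in\Spinc(X)$ and some
$\zeta\in\F[U]\otimes\Lambda^*(H_1(X)/\mathrm{Tors})$ of degree $2h$. Here $U$ has
degree $2$ and $H_1(X)$ has degree $1$.
\end{enumerate}

We use (F5) only through the following consequence, which allows surfaces of negative
self--intersection. Inequalities of this kind are discussed in~\cite{HMP,HR}.

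\begin{lem}\label{l:adj}
Let $X$ be a simply connected cobordism ending at $S^3$, and let $\Si\subset X$ be a
closed, connected, oriented, smoothly embedded surface of genus $g\geq 1$. If
$|\langle c_1(\s),[\Si]\rangle|+\Si\cdot\Si\geq 2g$, then $F_{X,\s}=0$.
\end{lem}

\begin{proof}
Orient $\Si$ so that $\langle c_1(\s),[\Si]\rangle\leq 0$. Since $c_1(\s)$ is
characteristic, we have $\langle c_1(\s),[\Si]\rangle-\Si\cdot\Si=-2h$ for an integer
$h\geq g$. After adding $h-g$ trivial handles to $\Si$ we can apply (F5). As
$H_1(X)=0$, the element $\zeta$ is a multiple of $U^h$, and $h\geq 1$. Hence
$F^+_{X,\s}$ vanishes on the image of $\wHF$. The lemma follows because $\wHF(S^3)$
injects into $HF^+(S^3)$.
\end{proof}

\section{A symmetry of the surgery cobordism}\label{s:sym}

Let $\ka$, $g$ and $n$ be as in Theorem~\ref{t:two}, and keep the notation of
Subsection~\ref{ss:surgery}. Let $V$ be the cobordism obtained from $S^3\times[0,1]$
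by attaching $2$--handles along $\ka_0$ with framing $t$, and along
$\ka_1,\dots,\ka_{n-1}$ with framing $t-2$. It is simply connected, so a $\Spinc$
structure on $V$ is determined by the values of its first Chern class on $H_2(V)$.
The handles give a basis $x_0,\dots,x_{n-1}$ of $H_2(V)$, which we index by $\Z/n\Z$.
Each $x_i$ is represented by a surface of genus $g$, and by~\eqref{e:classical}
\begin{equation}\label{e:form}
x_i\cdot x_j=t-1-\delta_{ij}+\delta_{i0}+\delta_{j0}.
\end{equation}

\begin{lem}\label{l:twist}
There is a diffeomorphism $\phi$ of $V$, equal to the identity near $\partial V$ and
near the arc joining the base points, such that $\phi_*^n=\mathrm{id}$ on $H_2(V)$ and
\[
\phi_*(x_i)=x_{i+1}-x_1+x_0\qquad\text{for all }i\in\Z/n\Z .
\]
\end{lem}

\begin{proof}
A permutation $\pi$ of $\Z/n\Z$ determines an automorphism $A_\pi$ of $H_2(V)$ by
\[
A_\pi(x_0)=x_0,\qquad A_\pi(x_i-x_j)=x_{\pi(i)}-x_{\pi(j)},
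\]
and $\pi\mapsto A_\pi$ is a homomorphism. We want to realize $A_\pi$ for the
$n$--cycle $\pi(i)=i+1$. It suffices to realize $A_\pi$ when $\pi$ is the
transposition of $p$ and $q=p+1$, for $0\leq p\leq n-2$.

The knots $\ka_p$ and $\ka_q$ are smoothly parallel, so they cobound an annulus in
$S^3$. Push its interior into $S^3\times(0,1)$ and cap it off with the cores of the
two handles. This gives an embedded sphere in the class $e=x_p-x_q$.
By~\eqref{e:form},
\[
x_0\cdot e=0,\qquad
(x_i-x_j)\cdot e=(\delta_{iq}-\delta_{ip})-(\delta_{jq}-\delta_{jp}).
\]
In particular $e\cdot e=-2$. The Dehn twist along a $(-2)$--sphere is supported in a
small neighborhood of the sphere, which we may take disjoint from the arc, and it acts
on homology by $x\mapsto x+(x\cdot e)e$ (see e.g.~\cite{Se}). This reflection fixes
$x_0$. Since $x_i+(\delta_{iq}-\delta_{ip})e=x_{\pi(i)}$, it sends $x_i-x_j$ to
$x_{\pi(i)}-x_{\pi(j)}$. Thus it equals $A_\pi$.
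\end{proof}

Put $\sigma=x_1+\dots+x_{n-1}$, and let $\mathcal S_V$ be the set of
$\s\in\Spinc(V)$ satisfying
\begin{equation}\label{e:cong}
\langle c_1(\s),\sigma\rangle\equiv(n-1)(t-2g)\pmod{2n}.
\end{equation}

\begin{prop}\label{p:cancel}
We have $\sum_{\s\in\mathcal S_V}F_{\ov V,\s}=0$.
\end{prop}

\begin{proof}
Lemma~\ref{l:twist} gives $\phi_*(\sigma)=\sigma+n(x_0-x_1)$. Every $c_1(\s)$ is even
on $x_0-x_1$, because this class has square $-2$. So $\phi^*$ preserves
$\mathcal S_V$, and it generates an action of $\Z/n\Z$ on this set. By (F1) the map
$F_{\ov V,\s}$ is constant along each orbit. Since $n$ is a power of two, each orbit
is either a fixed point or has an even number of elements. Only the fixed points can
therefore contribute to the sum.

Let $\s\in\mathcal S_V$ be fixed, and write $a_i=\langle c_1(\s),x_i\rangle$. Then
$a_{i+1}-a_i=a_0-a_1+2(a_1-a_0)=a_1-a_0$ for all $i\in\Z/n\Z$, since
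$a_i=a_{i+1}-a_1+a_0$. Summing over $i$ gives $n(a_1-a_0)=0$, so all the $a_i$ are
equal to one integer $a$. Now~\eqref{e:cong} reads
$(n-1)a\equiv(n-1)(t-2g)\pmod{2n}$. As $n-1$ is odd and $2n$ is a power of two, we get
$a\equiv t-2g\pmod{2n}$. Hence
\[
\text{either}\quad a\leq t-2g\qquad\text{or}\quad a\geq t-2g+2n\geq 2g-t,
\]
where the last inequality is the assumption $t+n\geq 2g$. In both cases
$|a|+t\geq 2g$. Since $x_0\cdot x_0=t$, Lemma~\ref{l:adj} applied to the genus $g$
surface representing $x_0$ shows that $F_{\ov V,\s}=0$.
\end{proof}

\section{Proofs of Theorem~\ref{t:main} and Theorem~\ref{t:two}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Let $(M,\eta)$ be the result of Legendrian surgery along $\ka_1,\dots,\ka_{n-1}$, and
let $W$ be the corresponding cobordism from $S^3$ to $M$. Then $V=W\cup P$, where $P$
is the $2$--handle attached to $M$ along $\ka_0$ with its contact framing. The
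structure $\xi^-_n(\ka)$ is contact $(+1)$--surgery along $\ka_0\subset(M,\eta)$. By
(F2) and (F3), it suffices to show that $c(\eta)$ is not in the image of $F_{\ov P}$.

The class $\sigma$ lies in $H_2(W)$. Let $\mathcal S_W$ be the set of
$\s\in\Spinc(W)$ satisfying~\eqref{e:cong}, and define
\[
\lambda=\sum_{\s\in\mathcal S_W}F_{\ov W,\s}\colon\ \wHF(-M)\longrightarrow
\wHF(-S^3)=\F .
\]
For $i\geq 1$ we have
\[
\langle c_1(\kk),x_i\rangle=\rot(\ka_i)=\rot(\ka)-1=t-2g .
\]
Thus $\kk\in\mathcal S_W$, and (F4) gives $\lambda(c(\eta))=c(\xi_{st})\neq 0$. On the
other hand, a $\Spinc$ structure on $V$ lies in $\mathcal S_V$ exactly when its
restriction to $W$ lies in $\mathcal S_W$. So the composition law and
Proposition~\ref{p:cancel} give
\[
\lambda\circ F_{\ov P}=\sum_{\s\in\mathcal S_V}F_{\ov V,\s}=0 .
\]
Therefore $c(\eta)$ is not in the image of $F_{\ov P}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
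Let $g=g(K)$. If $g=0$, then $S^3_r(K)$ is $S^1\times S^2$, $S^3$ or a lens space, and
each of these has a standard tight contact structure. Assume that $g\geq 1$, and put
$f=\lfloor r\rfloor\geq 2g$.

A Legendrian approximation $\ka$ of a transverse representative of $K$ with
self--linking number $2g-1$ satisfies $\tb(\ka)-\rot(\ka)=2g-1$~\cite{EH1}. Choose a
power of two $n\geq 2$ with $f-n\leq\tb(\ka)$. A negative stabilization lowers both
$\tb$ and $\rot$ by one, so we may assume that $\tb(\ka)=f-n$. By Theorem~\ref{t:two}
the contact structure $\xi^-_n(\ka)$ on $S^3_f(K)$ has nonzero invariant. By (F3) it
is tight, which settles the case $r=f$.

If $r>f$, let $\mu$ be a Legendrian unknot with $\tb(\mu)=-1$ which is a meridian of
$\ka$, and perform the surgeries defining $\xi^-_n(\ka)$ in a neighborhood of $\ka$
disjoint from $\mu$. Then do a contact $\rho$--surgery along $\mu$, where
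\[
\rho=1-\frac1{r-f}<0 .
\]
The smooth coefficient of $\mu$ is $\rho-1=-1/(r-f)$, so a slam--dunk identifies the
result with $S^3_r(K)$. This last surgery is a sequence of Legendrian surgeries. By
(F3) the resulting contact structure has nonzero invariant, and hence is tight.
\end{proof}

\begin{rem}
For $g\geq 1$ the proof yields contact structures with nonzero invariant, and it
applies equally when $g$ is the slice genus. It also recovers, for nontrivial knots,
the nonvanishing of the transverse invariant $\tilde c(\xi_{st},\tau,f)$
in~\cite[Theorem~1.4]{LS2}. That invariant is the class $c(\xi^-_n(\ka))$ for any
Legendrian approximation $\ka$ of $\tau$ with $n=f-\tb(\ka)>0$, so it can be computed
with $n$ a power of two.
\end{rem}

\end{document}
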